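\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Poincar\'e Inequalities on Topological Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed connected topological $4$-manifold has a geodesic
metric which is Ahlfors $4$-regular and supports a $(1,1)$-Poincar\'e inequality.
This includes the manifolds with no Lipschitz or quasiconformal structure.
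For orientable manifolds the constants are universal. We introduce tight branched
covers, prove a Poincar\'e inequality for them, and show that a one-ended simple
branched cover of Euclidean space with smooth branch set is made tight by a
homeomorphism of the target. The metrics are obtained by tightening the branched
covers of Piergallini--Zuddas.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Doubling metric measure spaces with a Poincar\'e inequality are the usual
setting for first order analysis without charts. They carry Cheeger's
differentiable structure \cite{Cheeger}. When they are Ahlfors regular they
also carry the quasiconformal theory of Heinonen--Koskela \cite{HK}. One would
like to know that every closed topological $n$-manifold can be given such a
geometry, of the correct Hausdorff dimension $n$.

For $n\neq 4$ this follows from Sullivan's theorem that topological manifolds have
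Lipschitz structures \cite{Sullivan}. In dimension four, Donaldson--Sullivan
\cite{DS} proved that some of Freedman's manifolds \cite{Freedman}, such as
the $E_8$ manifold, have no Lipschitz or even quasiconformal structure.
Heinonen--Semmes asked whether every closed topological $4$-manifold
nevertheless has a metric which is Ahlfors $4$-regular and linearly locally
contractible \cite[Question 33]{HS}; see also the survey \cite{DPT}.
As Guo--Williams explain \cite{GW}, a motivation for their question is that, by
the work of Semmes \cite{Semmes}, a positive answer would solve the following
problem:
\begin{quote}
\emph{Does every closed topological $4$-manifold have an Ahlfors $4$-regular,
rectifiable metric with a $(1,1)$-Poincar\'e inequality?}
\end{quote}
To our knowledge this problem has remained open. Here we solve it without passing
through contractibility. We make no claim about Question 33 itself.

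We introduce \emph{tight} branched covers of $\R^n$ [Definition~\ref{defn-tight}].
These have a branch set which is uniformly flat at unit scale, and fibers of
bounded diameter in the pulled back path metric. We prove that a tight cover and
its one point compactification are Ahlfors regular and satisfy a Poincar\'e
inequality at all scales [Theorem~\ref{thm-PI}]. We then prove the Tightening
Theorem [Theorem~\ref{thm-tightening}], which makes a cover tight by moving its
branch set. The constant depends only on the dimension and the degree, however
complicated the branch set becomes near infinity.

The paper closes with metrization theorems for open and closed manifolds
[Theorems~\ref{thm-open}, \ref{thm-oriented} and~\ref{thm-nonorientable}].
For closed manifolds they give:

\begin{thm}\label{thm-main}
Let $M$ be a closed connected topological $4$-manifold. There are a geodesic
metric on $M$, inducing its topology, and a constant $K$ such that
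\be
K^{-1}r^4\le \mathcal{H}^4(B(x,r))\le Kr^4
\ee
and
\be
\inf_{c\in\R}\int_{B(x,r)}|u-c|\,d\mathcal{H}^4\le Kr\int_{B(x,Kr)}\Lip u\,d\mathcal{H}^4
\ee
for all $x\in M$, all $0<r\le\diam M$ and all Lipschitz functions $u$.
Away from one point the metric is locally bi-Lipschitz to $\R^4$. In particular
$M$ is a countably $\mathcal{H}^4$ rectifiable $4$-Loewner space.

If $M$ is orientable, then $K$ does not depend on $M$, and the metric can be
taken arbitrarily close to the round $S^4$ in the Gromov--Hausdorff sense.
\end{thm}

Our main topological input is the theorem of Piergallini--Zuddas \cite{PZ} that open
oriented $4$-manifolds are branched covers of degree five. Combining their work
with Quinn's smoothing theorem \cite{Quinn}, they also represented every closed
oriented topological $4$-manifold as a branched cover of $S^4$ which may be wild
at one point. Metrics pulled back under branched covers are studied in
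\cite{GW}. They inherit Ahlfors regularity from the target, but the degree gives
no control of the Poincar\'e inequality [Example~\ref{ex-neck}]. This is the
difficulty at the wild point, where infinitely many scales must be controlled at
once.

Prior proofs of Poincar\'e inequalities on metric manifolds by Semmes
\cite{Semmes} and by Basso--Marti--Wenger \cite{BMW} assume linear local
contractibility. Eriksson-Bique--Le Donne \cite{EL} construct regular metrics
with Poincar\'e inequalities on $\R^n$ whose Hausdorff dimension is not an
integer. Several of our steps have precedents elsewhere. The passage from unit
scale to large scales is in the spirit of Coulhon--Saloff-Coste \cite{CS}, and
the compactification is a sphericalization as in \cite{LS}. We insert long necks
to gain room, as Grimaldi--Pansu do in \cite{GP}, and we move the branch set by
the finger moves of $4$-manifold topology \cite{FQ}. Gromov--Hausdorff
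approximation of one manifold by metrics on another, without analytic bounds,
goes back to Ferry--Okun \cite{FO}.

\section{Background}

This section fixes our conventions for Poincar\'e inequalities and branched
covers, and then states the theorems on $4$-manifolds which we will apply.

\subsection{Review of Regular Spaces and Poincar\'e Inequalities}

Balls are open. On a metric space $X$ we write $\mu=\mathcal{H}^n$, normalized
to agree with Lebesgue measure on $\R^n$, and
\be
\Lip u(x)=\limsup_{x'\to x}\frac{|u(x')-u(x)|}{d(x',x)}.
\ee

\begin{defn}\label{defn-controlled}
A ball $B(x,r)$ is \emph{$K$-controlled} if
\be\label{eq-reg}
K^{-1}r^n\le\mu(B(x,r))\le Kr^n
\ee
and, for every Lipschitz function $u$,
\be\label{eq-PI}
\inf_{c\in\R}\int_{B(x,r)}|u-c|\,d\mu\le Kr\int_{B(x,Kr)}\Lip u\,d\mu .
\ee
The space $X$ is \emph{$K$-controlled} if this holds for all $x$ and all finite
$r\in(0,\diam X]$.
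\end{defn}

\begin{rmrk}\label{rmrk-Loewner}
These conditions say that $X$ is Ahlfors $n$-regular and has a weak
$(1,1)$-Poincar\'e inequality. If $X$ is complete, the inequality then holds for
all upper gradients \cite{Keith}. If $X$ is also geodesic and $n\ge2$, then it is
an $n$-Loewner space \cite[Theorem 5.7]{HK}. The constant $K$ is unchanged when
the metric is rescaled.
\end{rmrk}

\begin{rmrk}\label{rmrk-chart}
Let $\varphi$ be a homeomorphism of a ball $B(b,a)\subset\R^n$ onto an open
subset of a length space, which changes the lengths of paths by a factor of at
most $L$. A path which joins two points of $\varphi(B(b,a/2))$ and leaves
$\varphi(B(b,a))$ has length at least $a/L$. So $\varphi$ is $L$-bi-Lipschitz on
$B(b,a/2)$. For $x=\varphi(b)$ and $r\le a/(2L)$ we have
\be
\varphi(B(b,r/L))\subset B(x,r)\subset\varphi(B(b,Lr))\subset B(x,L^2r).
\ee
By the Euclidean Poincar\'e inequality, these balls $B(x,r)$ are
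$K(n,L)$-controlled.
\end{rmrk}

We include the standard chaining argument which passes to larger radii.

\begin{lem}\label{lem-chain}
Suppose all balls of radius at most $r_0$ in a length space are $K$-controlled,
and let $R\ge r_0$. Then all balls of radius at most $R$ are $K'$-controlled,
where $K'$ depends only on $n$, $K$ and $R/r_0$.
\end{lem}

\begin{proof}
Let $B=B(x,r)$ with $r_0\le r\le R$. The lower bound in (\ref{eq-reg}) is clear.
Put $s=r_0/4$, take a maximal $s$-separated set, and call two of its points
adjacent if their distance is less than $3s$. By (\ref{eq-reg}) this graph has
bounded degree. Let $V$ be the set of vertices $z$ for which $B(z,s)$ meets $B$.
Subdividing paths from $x$ within $B$ into steps of length at most $s$, we see
that $V$ is connected and has bounded graph diameter. So $V$ has bounded
cardinality, which gives the upper bound in (\ref{eq-reg}).

Let $I$ be the integral of $\Lip u$ over $B(x,(K+2)r)$. For each $z\in V$ there
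is $c_z$ such that $\int_{B(z,4s)}|u-c_z|\,d\mu\le Kr_0I$. If $z$ and $z'$ are
adjacent then $B(z',s)\subset B(z,4s)$, so
\be
|c_z-c_{z'}|\,\mu(B(z',s))\le 2Kr_0I.
\ee
Thus any two of the $c_z$ differ by at most a bounded multiple of $r_0^{1-n}I$.
Summing over the balls $B(z,s)$, $z\in V$, gives (\ref{eq-PI}).
\end{proof}

\subsection{Review of Branched Covers}

From now on $n\ge3$ and $m\ge2$. The local model is the winding map
\be
w:\mathbb{C}\times\R^{n-2}\to\mathbb{C}\times\R^{n-2},\qquad w(\zeta,t)=(\zeta^2/|\zeta|,\,t),
\ee
which fixes the axis $\Pi=\{0\}\times\R^{n-2}$. It preserves the distance to the
origin and multiplies lengths of paths by factors between $1$ and $2$.

If $F\subset\R^n$ is closed, a \emph{chart of $F$ at $y\in F$} is an open
embedding $\psi:B(0,a)\to\R^n$ with $\psi(0)=y$ and
$\psi^{-1}(F)=B(0,a)\cap\Pi$.

\begin{defn}
Let $X$ be a connected $n$-manifold, and let $F\subset\R^n$ be a closed set
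with a chart at each of its points. A proper continuous map $f:X\to\R^n$ is a
\emph{simple branched cover of degree $m$ with branch set $F$} if the following
hold.
\begin{enumerate}
\item[(i)] Over $\R^n\setminus F$ it is an $m$-sheeted covering.
\item[(ii)] The preimage of the image of a chart $\psi$ has $m-1$ components.
Each is parametrized by a homeomorphism $\varphi$ defined on $B(0,a)$, with
$f\circ\varphi=\psi\circ w$ for one component and $f\circ\varphi=\psi$ for the
others.
\end{enumerate}
\end{defn}

It is enough to check (ii) for one chart at each point, because a branched cover
is determined by its unbranched part \cite{Fox}. If $h$ is a homeomorphism of
$\R^n$, then $h\circ f$ is a simple branched cover with the same domain and with
branch set $h(F)$.

\begin{rmrk}\label{rmrk-lift}
Such a map is open, discrete and proper. So every path has a lift starting at any
given point over its initial point, and if $V\subset\R^n$ is open and connected
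then every component of $f^{-1}(V)$ maps onto $V$ \cite{Rickman}. Since
$f^{-1}(F)$ has codimension two, $f^{-1}(V)$ is connected if and only if
$\pi_1(V\setminus F)$ acts transitively on a fiber.
\end{rmrk}

\begin{defn}
The \emph{pulled back distance} $d_f(x,x')$ is the infimum of the lengths of
$f\circ\gamma$ over all paths $\gamma$ in $X$ from $x$ to $x'$.
\end{defn}

\begin{example}\label{ex-neck}
Take the double cover of the unit sphere $S^n$ branched over a round $S^{n-2}$ of
radius $\delta$, with the pulled back distance. It satisfies (\ref{eq-reg})
uniformly in $\delta$. But it consists of two nearly complete spheres joined by a
neck of size $\delta$. A function which passes from $0$ to $1$ across the neck
has $\int\Lip u\le C\delta^{n-1}$. So the constant in (\ref{eq-PI}) is unbounded
as $\delta\to0$, although the degree and the topology are fixed.
\end{example}

\subsection{Review of Open Four-Manifolds}

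A connected manifold has \emph{one end} if the complement of every compact set
has exactly one component with noncompact closure.

\begin{thm}[Quinn \cite{Quinn}, {\cite[Section 8.2]{FQ}}]\label{thm-Quinn}
The complement of a point in a closed connected topological $4$-manifold has a
smooth structure.
\end{thm}

The next theorem is the one-ended case of the representation theorem for open
manifolds in \cite{PZ}.

\begin{thm}[Piergallini--Zuddas]\label{thm-PZ}
Every open connected oriented PL $4$-manifold with one end is a PL simple
branched cover of $\R^4$ of degree $5$, whose branch set is a properly embedded
locally flat PL surface.
\end{thm}

\begin{cor}\label{cor-PZ}
Let $X$ be an open connected oriented smooth $4$-manifold with one end. There is
a simple branched cover $f:X\to\R^4$ of degree $5$ with smooth branch set, such
that $d_f$ is locally bi-Lipschitz to the distance of a Riemannian metric on $X$.
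\end{cor}

\begin{proof}
Triangulate $X$ smoothly and apply Theorem~\ref{thm-PZ}. The resulting map is
nondegenerate and PL, so the pulled back distance is polyhedral, and hence locally
bi-Lipschitz to a Riemannian distance. A locally flat PL surface in $\R^4$ is
carried onto a smooth surface by a piecewise differentiable homeomorphism of
$\R^4$. Indeed the pair has a compatible smoothing \cite{Wall}, and the smoothing
of a PL $4$-manifold is unique \cite{HM}. Compose with this homeomorphism, which
is locally bi-Lipschitz.
\end{proof}

\section{Metric Properties of Tight Branched Covers}

Here we define tight covers and prove that they are controlled at every scale
[Theorem~\ref{thm-PI}]. In this section $C$ denotes a constant, which may change
from line to line, depending only on $n$, $m$ and the constant $\lambda$ below.

\subsection{Tight Covers}

\begin{defn}\label{defn-tight}
A closed set $F\subset\R^n$ is \emph{$\lambda$-flat at scale $a$} if at each of
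its points it has a $\lambda$-bi-Lipschitz chart with domain $B(0,a)$.
A simple branched cover $f:X\to\R^n$ is \emph{$\lambda$-tight} if its branch set
is $\lambda$-flat at scale $1$ and every fiber has $d_f$-diameter at most
$\lambda$.
\end{defn}

Observe that the image of such a chart at $y$ contains $B(y,a/\lambda)$.

\begin{lem}\label{lem-unit}
If $f$ is $\lambda$-tight, then $d_f$ is a proper geodesic metric inducing the
topology of $X$, and
\be\label{eq-rough}
|f(x)-f(x')|\le d_f(x,x')\le|f(x)-f(x')|+\lambda.
\ee
The space $(X,d_f)$ is locally bi-Lipschitz to $\R^n$, and its balls of radius at
most $1+\lambda$ are $C$-controlled. For Borel functions $g\ge0$,
\be\label{eq-area}
\int_Xg\,d\mu=\int_{\R^n}\sum_{f(x)=y}g(x)\,dy.
\ee
\end{lem}

\begin{proof}
To get (\ref{eq-rough}), lift the segment from $f(x)$ to $f(x')$ starting at $x$.
The lift ends in the fiber of $x'$.

If $\dist(f(x),F)\ge1/(2\lambda)$, then $B(f(x),1/(2\lambda))$ is evenly covered.
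Otherwise $f(x)\in\psi(B(0,1/2))$ for one of the given charts $\psi$ of $F$.
In either case there is a homeomorphism $\varphi$ of a ball $B(b,1/(2\lambda))$
onto a neighborhood of $x$, with $\varphi(b)=x$, such that $f\circ\varphi$ is a
restriction of the identity, of $\psi$, or of $\psi\circ w$. So $f\circ\varphi$
changes lengths by a factor of at most $2\lambda$. The argument of
Remark~\ref{rmrk-chart} shows that $d_f$ is a metric with the right topology and
with uniform bi-Lipschitz charts. Lemma~\ref{lem-chain} then controls the balls.
The metric is proper because $f$ is, and it is a length metric, so it is
geodesic. Finally $f^{-1}(F)$ is a null set, and off this set $f$ is a local
isometry, which gives (\ref{eq-area}).
\end{proof}

\subsection{Compactification}

Let $f$ be $\lambda$-tight. For $0\le\epsilon\le1$ put
\be
\rho(y)=\frac{1}{1+\epsilon^2|y|^2},
\ee
and let $Y$ be the completion of $\R^n$ with the length element $\rho\,|dy|$.
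Thus $Y=\R^n$ if $\epsilon=0$. Otherwise $Y=\R^n\cup\{\infty\}$ is a round sphere
of radius $1/(2\epsilon)$, and we put $\rho(\infty)=0$. Since
$|\nabla\log\rho|\le1$, the function $\rho$ is $1$-Lipschitz on $Y$ and
\be\label{eq-harnack}
\rho(y')\le e^{|y-y'|}\rho(y)\qquad\forall y,y'\in\R^n.
\ee

Let $X_0=X$. For $\epsilon>0$ let $X_\epsilon=X\cup\{\infty\}$ be the one point
compactification, with $f(\infty)=\infty$. Define $d_\epsilon$ on $X_\epsilon$ as
the infimum of the lengths in $Y$ of the paths $f\circ\gamma$, so that $d_0=d_f$.
We use the subscripts $0$ and $\epsilon$ for balls, measures and $\Lip$.

\begin{lem}\label{lem-compact}
The distance $d_\epsilon$ is a proper geodesic metric inducing the topology of
$X_\epsilon$. For $x,x'\in X$ and $t=d_0(x,x')$,
\be\label{eq-compare}
\rho(f(x))\,(1-e^{-t})\le d_\epsilon(x,x')\le\rho(f(x))\,(e^t-1).
\ee
For all $x,x'\in X_\epsilon$ we have $f(B_\epsilon(x,r))=B_Y(f(x),r)$ and
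\be\label{eq-rough-2}
d_Y(f(x),f(x'))\le d_\epsilon(x,x')\le d_Y(f(x),f(x'))+e^{\lambda}\rho(f(x')).
\ee
\end{lem}

\begin{proof}
Integrating (\ref{eq-harnack}) along paths starting at $x$ gives
(\ref{eq-compare}). The lower bound also holds for $x'=\infty$, with $t=\infty$.

A minimizing geodesic of $Y$ lifts from any point over its initial point. This
remains true if the geodesic meets $\infty$: lift the parts on either side of
$\infty$ toward $\infty$, whose fiber is a single point. This gives the statement
about balls. Together with (\ref{eq-compare}), applied within the fiber of $x'$,
it gives (\ref{eq-rough-2}). In particular
$d_\epsilon(x,\infty)=d_Y(f(x),\infty)$ when $\epsilon>0$. Since $f$ is proper,
$d_\epsilon$ induces the right topology at $\infty$, and by (\ref{eq-compare}) it
does so elsewhere. A compact length space is geodesic, and the case $\epsilon=0$
is Lemma~\ref{lem-unit}.
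\end{proof}

It follows from (\ref{eq-compare}) that on $X$
\be\label{eq-conformal}
d\mu_\epsilon=(\rho\circ f)^n\,d\mu_0\qquad\textrm{and}\qquad
\Lip_0u=(\rho\circ f)\Lip_\epsilon u.
\ee
So (\ref{eq-area}) also holds for $\mu_\epsilon$ and the volume measure
$d\vol=\rho^n\,dy$ of $Y$.

\subsection{The Poincar\'e Inequality}

On a large ball we compare a function with its maximum over each fiber. The
maximum is controlled by the Poincar\'e inequality of $Y$, and the oscillation in
the fibers is controlled by tightness.

\begin{thm}\label{thm-PI}
If $f$ is $\lambda$-tight, then for every $\epsilon\in[0,1]$ the space
$(X_\epsilon,d_\epsilon)$ is $K$-controlled, with $K=K(n,m,\lambda)$.
\end{thm}

\begin{proof}
Fix $x$ and $r$, and write $B=B_\epsilon(x,r)$, $D=B_Y(f(x),r)$ and
$\delta=\rho(f(x))$. Since $f(B)=D$, we have
$\vol(D)\le\mu_\epsilon(B)\le m\vol(D)$. By (\ref{eq-rough-2}) and
$\diam Y\ge1$, we have $\diam X_\epsilon\le C\diam Y$. This proves
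(\ref{eq-reg}).

Now let $u$ be Lipschitz for $d_\epsilon$. It is then Lipschitz for $d_0$ too.

Suppose first that $r\le\delta/2$, and put $t=2r/\delta\le1$. By
(\ref{eq-compare}) we have $B\subset B_0(x,t)$. Apply the inequality
(\ref{eq-PI}) of Lemma~\ref{lem-unit} to $B_0(x,t)$. On the enlarged ball
$B_0(x,Ct)$ the function $\rho\circ f$ is comparable to $\delta$, and this ball
lies in $B_\epsilon(x,Cr)$ for a larger $C$. By (\ref{eq-conformal}) we obtain
(\ref{eq-PI}) for $B$.

Suppose now that $r>\delta/2$. Since $\rho$ is $1$-Lipschitz on $Y$,
\be\label{eq-mesh}
\rho\le(k+2)r\quad\textrm{on }B_Y(f(x),kr)\qquad\forall k>0.
\ee
Define functions on $Y$ by
\be
u^+(y)=\max_{f^{-1}(y)}u,\qquad u^-(y)=\min_{f^{-1}(y)}u,\qquad
G(y)=\sum_{x'\in f^{-1}(y)}\Lip_\epsilon u(x').
\ee
Lifting geodesics shows that $u^+$ is Lipschitz. On $\R^n\setminus F$ it is
locally the maximum of the compositions of $u$ with $m$ isometric sections of
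$f$, so $\Lip u^+\le G$ almost everywhere. The Poincar\'e inequality of
Euclidean space or of the round sphere gives $c\in\R$ with
\be\label{eq-base}
\int_D|u^+-c|\,d\vol\le Cr\int_{B_Y(f(x),2r)}G\,d\vol.
\ee

Next let $y_0\in D\cap\R^n$ and $x_0\in f^{-1}(y_0)$. By (\ref{eq-rough}) the
preimage of the Euclidean ball $B(y_0,1)$ lies in $B_0(x_0,1+\lambda)$. For any
constant $c'$, the oscillation $u^+-u^-$ is at most the sum of $|u-c'|$ over the
fiber. So Lemma~\ref{lem-unit} and (\ref{eq-conformal}) give
\be
\int_{B(y_0,1)}(u^+-u^-)\,dy\le\inf_{c'}\int_{B_0(x_0,1+\lambda)}|u-c'|\,d\mu_0
\le C\int_{B(y_0,C)}\rho\,G\,dy.
\ee
By (\ref{eq-harnack}) we may replace $dy$ by $d\vol$ in the two outer integrals.
Let $y_0$ run through a maximal subset of $D\cap\R^n$ which is $1$-separated in
the Euclidean metric. The balls $B(y_0,1)$ cover $D\cap\R^n$, and the balls
$B(y_0,C)$ have bounded overlap. By (\ref{eq-mesh}) and (\ref{eq-harnack}) we
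have $\rho\le Cr$ on the latter balls, so they lie in $B_Y(f(x),Cr)$. Summing,
\be\label{eq-osc}
\int_D(u^+-u^-)\,d\vol\le Cr\int_{B_Y(f(x),Cr)}G\,d\vol.
\ee
Combining (\ref{eq-base}) and (\ref{eq-osc}),
\be
\int_B|u-c|\,d\mu_\epsilon\le m\int_D\big(|u^+-c|+u^+-u^-\big)\,d\vol
\le Cr\int_{f^{-1}(B_Y(f(x),Cr))}\Lip_\epsilon u\,d\mu_\epsilon.
\ee
By (\ref{eq-rough-2}) and (\ref{eq-mesh}), the last domain of integration lies in
$B_\epsilon(x,Cr)$ for a larger $C$.
\end{proof}

\section{Tightening a Branched Cover}

This section is devoted to the following theorem.

\begin{thm}[Tightening Theorem]\label{thm-tightening}
For $n\ge3$ and $m\ge2$ there is $\lambda=\lambda(n,m)$ with the following
property. Let $f:X\to\R^n$ be a simple branched cover of degree $m$ whose branch
set $F$ is a smooth submanifold, and suppose $X$ has one end. Then there is a
locally bi-Lipschitz homeomorphism $h$ of $\R^n$ such that $h\circ f$ is
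$\lambda$-tight.
\end{thm}

We divide $\R^n$ into shells, and in each shell we find a segment over which all
the sheets are connected [Lemma~\ref{lem-box}]. We expand the shells until $F$ is
very flat [Lemma~\ref{lem-expand}]. We then prolong each segment to a tube of
definite width which passes near every point of its shell [Lemma~\ref{lem-tube}],
and push $m-1$ nested fingers of $F$ along the tube [Lemma~\ref{lem-fingers}].
Each time we compose $f$ with a homeomorphism, we keep the same names for the new
cover, branch set and shells.

We write points of $\R^n$ as $(s,v,z)\in\R\times\R^{n-2}\times\R$.

\subsection{Shells and Full Boxes}

\begin{lem}\label{lem-shells}
There are radii $0<r_1<r_2<\cdots\to\infty$ such that the spheres $\{|y|=r_j\}$
are transverse to $F$, and each of the shells
\be
A_0=\{|y|<r_1\},\qquad A_j=\{r_j<|y|<r_{j+1}\}
\ee
has connected preimage.
\end{lem}

\begin{proof}
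Given $r>0$, every component of $f^{-1}\{|y|>r\}$ maps onto $\{|y|>r\}$, so it
has noncompact closure. Since $f$ is proper and $X$ has one end, there is only
one component. Join the points of one fiber by paths in it. For all large $r'$
these paths lie over $\{r<|y|<r'\}$. Every component of the preimage of this
shell meets the fiber, so this preimage is connected. In the same way, since $X$
is connected, every large ball about the origin has connected preimage. Now choose
the $r_j$ inductively, using Sard's theorem.
\end{proof}

\begin{defn}
A \emph{full box of size $\sigma$} is the image of $[0,m]\times[-1,1]^{n-1}$
under a similarity of ratio $\sigma$, such that
\begin{enumerate}
\item[(i)] within the box, $F$ corresponds to the union of the planes
$\{s=i,\ z=0\}$, $i=1,\dots,m-1$;
\item[(ii)] the axis $\{v=0,\ z=0\}$ of the box has connected preimage in $X$.
\end{enumerate}
\end{defn}

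The cover is trivial over the two ends of the axis. So any subsegment which
contains the $m-1$ crossing points in its interior also has connected preimage.

\begin{lem}\label{lem-box}
After composing $f$ with a diffeomorphism compactly supported in $A_j$, the shell
$A_j$ contains a full box.
\end{lem}

\begin{proof}
Write $A=A_j$. We construct smooth embedded arcs
$\alpha_0\subset\dots\subset\alpha_{m-1}\subset A$ with endpoints outside $F$.
The arc $\alpha_k$ will meet $F$ in exactly $k$ points, without being tangent to
it, and $f^{-1}(\alpha_k)$ will have $m-k$ components. Let $\alpha_0$ be any arc
missing $F$.

Suppose $\alpha_k$ is given, with $k<m-1$ and with terminal point $e$. The
components of $f^{-1}(\alpha_k)$ divide the fiber over $e$ into $m-k\ge2$
classes. The group $\pi_1(A\setminus F,e)$ acts transitively on this fiber. Since
$A$ is simply connected, the group is generated by meridians of $F$, and these act
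by transpositions. So some meridian exchanges two points in different classes.
The meridian runs along a path, around a small circle linking $F$, and back.
Prolong its path radially to the center $q\in F$ of the circle, and call the
result $\beta$. The lifts of $\beta$ from the two exchanged points then end at the
same point.

We may move $q$ slightly within $F$ so that $q\notin\alpha_k$. Since $n\ge3$, a
homotopy in $A\setminus F$, fixed at $e$ and near $q$, makes
$\alpha_k\cup\beta$ a smooth embedded arc. Prolong it slightly beyond $q$ to get
$\alpha_{k+1}$. Exactly two components of the preimage have been merged.

Let $\alpha=\alpha_{m-1}$, parametrized by $[0,m]$ with crossings at
$1,\dots,m-1$. Near the $i$th crossing there are smooth coordinates in which
$\alpha$ is the $s$-axis and $F=\{s=i,\ z=0\}$. Replacing $z$ by $-z$ where
necessary, we may assume they are all positively oriented. Their germs then
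extend to a product tubular neighborhood of $\alpha$. Making it thin, we obtain a
smooth embedding of a neighborhood of $[0,m]\times[-1,1]^{n-1}$ into $A$ with
properties (i) and (ii). By the disc theorem \cite{Palais}, a compactly supported
diffeomorphism of $A$ turns this embedding of the box into a similarity.
\end{proof}

\subsection{Expanding the Shells}

\begin{lem}\label{lem-expand}
Let $a\ge1$. After composing $f$ with a locally bi-Lipschitz homeomorphism of
$\R^n$ which takes spheres about the origin to spheres about the origin, $F$ is
$2$-flat at scale $a$ and every shell contains a full box of size at least $a$.
\end{lem}

\begin{proof}
We first make $F$ conical near each sphere $\{|y|=r_j\}$. By transversality the
submanifolds $\Lambda_t=t^{-1}(F\cap\{|y|=t\})$ of $S^{n-1}$ form a smooth
isotopy for $t$ near $r_j$. Extend it to diffeomorphisms $\phi_t$ of $S^{n-1}$
with $\phi_{r_j}=\mathrm{id}$ and $\phi_t(\Lambda_{r_j})=\Lambda_t$. Apply the
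map $t\theta\mapsto t\phi_{\tau(t)}^{-1}(\theta)$, where $\tau$ is smooth, equals
$t$ near $r_j$, and equals $r_j$ outside a slightly larger interval. This can be
done away from the boxes. Now $F$ is a cone in each of a family of disjoint
collars $\{r_j-2\epsilon_j\le|y|\le r_j+2\epsilon_j\}$, $j\ge1$, which miss the
boxes and the origin. Put $r_0=0$ and $\epsilon_0=\epsilon_1$.

For $j\ge0$ let
\be
F_j=\big(F\cap\{|y|\le r_{j+1}\}\big)\cup\{ty:\ t\ge1,\ y\in F,\ |y|=r_{j+1}\}.
\ee
This is a smooth submanifold which is a cone outside a compact set. By
compactness and dilation, it is $2$-flat at some scale $\eta_j>0$, and we may
assume $2\eta_j\le\min(\epsilon_j,\epsilon_{j+1})$. Choose $1\le b_0<b_1<\cdots$
such that $b_j\eta_j\ge a$, and such that the box in $A_j$, dilated by $b_j$, has
size at least $a$.

Let $\kappa$ be the increasing continuous function which equals $b_jt$ on
$[r_j,r_{j+1}-\epsilon_{j+1}]$ and is affine on each remaining interval. Put
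$h(y)=\kappa(|y|)\,y/|y|$. On each box $h$ is a dilation. Since $h$ preserves
rays, $h(F)$ agrees with $b_jF_j$ in the region
\be
b_j(r_j-2\epsilon_j)\le|y|\le b_{j+1}(r_{j+1}+2\epsilon_{j+1}).
\ee
This region contains the $2b_j\eta_j$-neighborhood of $h(A_j)$. So the
$2$-bi-Lipschitz charts of $b_jF_j$ with domain $B(0,a)$, at points of the
closure of $h(A_j)$, are charts of $h(F)$.
\end{proof}

\subsection{A Dense Tube in Each Shell}

For $\ell>0$ let $U_\ell=(0,\ell)\times\{|(v,z)|<1/5\}$.

\begin{lem}\label{lem-tube}
There is $a=a(n,m)$ with the following property. Suppose $F$ is $2$-flat at scale
$a$ and the shell $A$ contains a full box of size at least $a$. Then there is an
open embedding $T:U_\ell\to A$ such that
\begin{enumerate}
\item[(i)] $T$ changes the lengths of paths by a factor of at most $2$;
\item[(ii)] $T^{-1}(F)=\bigcup_{i=1}^{m-1}\{s=\sigma_i,\ z=0\}$, where
\be\label{eq-sigma}
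\sigma_1\ge2,\qquad\sigma_{i+1}\ge\sigma_i+1,\qquad\ell\ge\sigma_{m-1}+m+2;
\ee
\item[(iii)] $f^{-1}(T(U_\ell))$ is connected;
\item[(iv)] every point of $\bar A$ is within $a$ of a point $T(s,0,0)$ with
$s>\sigma_{m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
A lattice path means a path along the unit edges of $\Z^n$. Let
$\mathbf{u}_1,\dots,\mathbf{u}_n$ be the standard basis. Fix an integer $L=L(n)$
and a simple closed lattice path $\Gamma_0$ with vertices in
$\{1,\dots,L-1\}^n$ which contains $2n$ disjoint edges $e_k,e_k'$ with
\be
e_k\subset\{y_k=1\},\qquad e_k'=e_k+(L-2)\mathbf{u}_k,\qquad k=1,\dots,n.
\ee
This is possible for large $L$, since well separated edges can be joined up
cyclically by disjoint lattice paths when $n\ge3$.

Let $N$ be a large integer, fixed below, and put $a=8\sqrt n\,NL$. Choose
isometric coordinates in which the axis of the box lies on the $s$-axis and its
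planes are $\{s=s_i,\ z=0\}$, with $s_1<\dots<s_{m-1}=-2$. Tile $\R^n$ by the
cubes of the lattice $L\Z^n$, called \emph{blocks}, and by those of $NL\Z^n$,
called \emph{large cubes}. A block is \emph{good} if its distance from $F$
exceeds $1$. A family of cubes is \emph{connected} if it is connected under the
relation of sharing a facet.

\smallskip
\emph{Step 1. Most blocks of a large cube belong to one good component.}
Suppose a large cube $Q$ is within distance $1$ of $y\in F$. Then the closed
$1$-neighborhood of $Q$ lies in $B(y,a/2)$, and hence in the image of the chart at
$y$. So the part of $F$ in this neighborhood is covered by $C(n)N^{n-2}$ sets of
diameter at most $L$. Thus $Q$ has at most $C_0N^{n-2}$ bad blocks, where
$C_0=C_0(n)$. We fix
\be
N\ge\max(10nC_0,\ 2m+4).
\ee
In each coordinate direction $Q$ consists of $N^{n-1}$ rows of blocks, and the
fraction of these which contain a bad block is at most $1/(10n)$.

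Choose two blocks of $Q$ independently and uniformly, and pass from the first to
the second by correcting the coordinates one at a time, in order. The $k$th leg
of this route lies in a uniformly distributed row in direction $k$. So the whole
route is good with probability at least $9/10$. Hence the good blocks of $Q$ have
a component $\mathcal G(Q)$ containing at least $9/10$ of all the blocks of $Q$.

Let $Q'$ be a large cube sharing a facet with $Q$, and consider the rows of
$Q\cup Q'$ perpendicular to that facet. At least $9/10$ of them meet
$\mathcal G(Q)$, at least $9/10$ meet $\mathcal G(Q')$, and at least $8/10$ are
entirely good. Some row has all three properties. So
$\mathcal G(Q)\cup\mathcal G(Q')$ is connected.

\smallskip
\emph{Step 2. A closed path through the good blocks.}
Let
\be
A'=\{y\in A:\ \dist(y,\partial A)>\sqrt n\,NL+1\}.
\ee
This is a ball or a round shell, so it is connected. It contains the origin of our
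coordinates, because the box has size at least $a$. The large cubes whose
interiors meet $A'$ form a finite connected family, and they lie in $A$ at
distance more than $1$ from $\partial A$. Let $\mathcal G$ be the union of their
components $\mathcal G(Q)$. By Step 1, $\mathcal G$ is connected. It contains all
the blocks of $[0,NL]^n$, since this cube is at distance $2$ from $F$.

Place a translate of $\Gamma_0$ in each block of $\mathcal G$, and choose a
spanning tree of $\mathcal G$. Suppose the tree joins a block $P$ to
$P+L\mathbf{u}_k$. Delete the copy of $e_k'$ in the first block and the copy of
$e_k$ in the second, and join the corresponding endpoints by two parallel segments
of length $2$. Each such operation merges two distinct cycles, no edge is deleted
twice, and the new segments are disjoint. We obtain one simple closed lattice
path $\Gamma$, which lies in the union of the blocks of $\mathcal G$ and visits
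each of them. Every point of $\bar A$ is within $2\sqrt n\,NL+2$ of a vertex of
$\Gamma$. Each vertex has at most one coordinate divisible by $L$, so $\Gamma$
misses the $s$-axis.

\smallskip
\emph{Step 3. The tube.}
Start at a lattice point of the $s$-axis with $s\in[s_1-3,s_1-2]$, and follow the
axis to the origin. Continue along a shortest lattice path in $[0,L]^n$ from the
origin to $\Gamma$. Then go around $\Gamma$, omitting the last edge. This is a
simple lattice path. Round each corner by the quarter circle of radius $1/2$
joining the midpoints of its two edges, and parametrize the result by arclength
as $\gamma:[0,\ell]\to A$.

Transport the standard normal frame of the axis parallel along $\gamma$, and let
$T(s,v,z)$ be $\gamma(s)$ plus the normal vector with coordinates $(v,z)$. The
piece of the tube belonging to a vertex is embedded in the unit cube centered at
that vertex, and it meets the boundary of that cube only where it joins the
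adjacent pieces. So $T$ is an embedding. Its stretch factors lie between $3/5$
and $7/5$, which gives (i).

The piece belonging to a vertex of a good block lies within $1/2+1/5<1$ of that
vertex, so it misses $F$. The remaining pieces surround the axis inside the full
box. This gives (ii); the bound on $\ell$ holds because $\Gamma$ visits at least
$N^n$ blocks. The tube contains a subsegment of the axis with connected preimage,
so (iii) follows from Remark~\ref{rmrk-lift}. Finally (iv) follows from Step 2.
\end{proof}

\subsection{Nested Fingers}

\begin{lem}\label{lem-fingers}
Suppose $\sigma_1,\dots,\sigma_{m-1}$ and $\ell$ satisfy (\ref{eq-sigma}), and
let $P\subset\R^n$ be the union of the planes $\{s=\sigma_i,\ z=0\}$. There is a
bi-Lipschitz homeomorphism $g$ of $\R^n$, equal to the identity outside
\be
U_\ell'=[1,\ell-1]\times\{|(v,z)|\le1/6\},
\ee
such that $Z=g(P)$ has the following properties.
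\begin{enumerate}
\item[(i)] $Z$ is $\lambda_1$-flat at scale $a_1$, where $\lambda_1$ and $a_1$
depend only on $n$ and $m$.
\item[(ii)] For each $s\in(\sigma_{m-1},\ell-m)$, the fundamental group of
$U_\ell\setminus Z$ based at $(s,0,1/10)$ is generated by loops of length at most
$1$.
\end{enumerate}
\end{lem}

The bi-Lipschitz constant of $g$ depends on $\ell$. Only the geometry of $Z$ has
to be uniform.

\begin{proof}
Put $q_i=i/(10m)$ and $t_i=\ell-m-1+i$. In the rectangle
$R=[1,\ell-1]\times[0,1/10]$ consider, for $1\le i\le m-1$, the polygonal arc
$J_i$ with successive vertices
\be
(\sigma_i,1/10),\quad(\sigma_i,q_i),\quad(t_i,q_i),\quad(t_i,0).
\ee
These arcs are disjoint, since $\sigma_i$, $q_i$ and $t_i$ all increase with $i$.
By the PL Schoenflies theorem in the plane and the Alexander trick, there is a PL
isotopy $H_\tau$ of $R$, $0\le\tau\le1$, from the identity to a map taking each
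$\{\sigma_i\}\times[0,1/10]$ to $J_i$. It can be chosen to preserve the bottom
side and to fix the other three sides.

For $(s,r)\in R$, $\theta\in S^{n-3}$ and $|z|\le1/10$ set
\be
g(s,r\theta,z)=(s',r'\theta,z)\qquad\textrm{where }(s',r')=H_{1-10|z|}(s,r),
\ee
and let $g$ be the identity elsewhere. The ratio $r'/r$ is bounded above and
below, so $g$ is a bi-Lipschitz homeomorphism. It is supported in $U_\ell'$ since
$\sqrt2/10<1/6$.

The image $Z_i$ of the $i$th plane lies in the hyperplane $\{z=0\}$. It consists
of the part $|v|\ge q_i$ of the original plane, the cylinder
$\{\sigma_i\le s\le t_i,\ |v|=q_i\}$, and the cap $\{s=t_i,\ |v|\le q_i\}$.
Distinct $Z_i$ are at distance at least $1/(10m)$. So within $1/(100m)$ of any of
its points, $Z$ is a piece of a plane, of a cylinder of radius $q_i$, or of a
right-angled corner between the two. In the last two cases, polar coordinates in
$v$ and the straightening of a right angle in the $(s,r)$-plane give charts with
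uniform constants. This proves (i).

The set $U_\ell\setminus Z$ is the union of the two convex halves
$U_\ell\cap\{\pm z>0\}$ and the $m$ components of
$(U_\ell\cap\{z=0\})\setminus Z$. Fix $s\in(\sigma_{m-1},t_1)$, where
$t_1=\ell-m$, and fix $\theta$. The segment
$\{(s,r\theta,0):\ 0\le r\le1/10\}$ crosses each $Z_i$ exactly once. So it
contains a point $p_k$ of each of the $m$ components, $k=1,\dots,m$. Let $c_k$ be
the path made of the two segments from $(s,0,1/10)$ to $p_k$ and from $p_k$ to
$(s,0,-1/10)$. By van Kampen's theorem the loops $c_kc_1^{-1}$ generate the
fundamental group. Each has length at most $4\sqrt2/10<1$.
\end{proof}

We can now prove the Tightening Theorem:

\begin{proof}[Proof of Theorem~\ref{thm-tightening}]
Choose shells by Lemma~\ref{lem-shells}, and apply Lemma~\ref{lem-box} in each of
them. Apply Lemma~\ref{lem-expand} with the constant $a$ of
Lemma~\ref{lem-tube}. In each shell take the tube $T$ of Lemma~\ref{lem-tube} and
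the corresponding map $g$ of Lemma~\ref{lem-fingers}. Let $h$ equal
$T\circ g\circ T^{-1}$ on each tube, and the identity elsewhere. The tubes are
disjoint and locally finite, so $h$ is a locally bi-Lipschitz homeomorphism of
$\R^n$. We claim that $f'=h\circ f$ is tight. Its branch set $F'=h(F)$ agrees with
$T(Z\cap U_\ell)$ in each tube, and with $F$ outside the sets $T(U_\ell')$.

Let $y\in F'$. If $y$ is at distance at least $1/200$ from all the sets
$T(U_\ell')$, then a chart of $F$ at $y$, restricted to $B(0,1/400)$, is a chart
of $F'$. Otherwise $y=T(p)$ for one of the tubes, with
$\dist(p,U_\ell')\le1/100$. Then $B(p,1/50)\subset U_\ell$, and $T$ is
$2$-bi-Lipschitz on $B(p,1/100)$ by Remark~\ref{rmrk-chart}. Composing $T$ with a
suitably restricted chart of $Z$ at $p$ gives a chart of $F'$. In both cases the
radius and the bi-Lipschitz constant depend only on $n$ and $m$. Rescaling the
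domains, we see that $F'$ is $\lambda_2(n,m)$-flat at scale $1$.

It remains to bound the fibers. Consider a point $y_0=T(s,0,1/10)$ of some tube,
with $s\in(\sigma_{m-1},\ell-m)$. Since $h$ preserves the tube, its preimage under
$f'$ is still connected. So the images under $T$ of the loops in
Lemma~\ref{lem-fingers}(ii) generate a group which is transitive on the $m$ points
over $y_0$. Any two of these points are therefore joined by a lift of a product of
at most $m-1$ of the loops and their inverses. Each loop has length at most $2$,
so this fiber has $d_{f'}$-diameter at most $2m$.

By Lemma~\ref{lem-tube}(iv), every $y\in\R^n$ is within $a+m+2$ of such a point
$y_0$. Lift the segment from $y$ to $y_0$, starting at each point over $y$. It
follows that the fiber over $y$ has diameter at most $2m+2(a+m+2)$.
\end{proof}

\section{Metrization Theorems}

We now combine the last two sections with the theorems of Quinn and
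Piergallini--Zuddas. Throughout, $n=4$, $\lambda=\lambda(4,5)$ is the constant of
Theorem~\ref{thm-tightening}, and $K=K(4,5,\lambda)$ is the constant of
Theorem~\ref{thm-PI}. Both are universal.

\subsection{Open Manifolds}

\begin{thm}\label{thm-open}
Let $X$ be an open connected oriented smooth $4$-manifold with one end. There is
a $\lambda$-tight simple branched cover $f:X\to\R^4$ of degree $5$ such that
$d_f$ is locally bi-Lipschitz to a Riemannian distance on $X$. The space
$(X,d_f)$ is complete, geodesic and $K$-controlled, and $f$ changes distances by
at most $\lambda$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm-tightening} to the cover of Corollary~\ref{cor-PZ}. This
changes the pulled back distance in a locally bi-Lipschitz way. Then apply
Lemma~\ref{lem-unit}, and Theorem~\ref{thm-PI} with $\epsilon=0$.
\end{proof}

In particular every exotic $\R^4$ has such a metric.

\subsection{Closed Manifolds}

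\begin{thm}\label{thm-oriented}
Let $M$ be a closed connected orientable topological $4$-manifold, let $p\in M$,
and let $\eta>0$. There are a $K$-controlled geodesic metric $d$ inducing the
topology of $M$, locally bi-Lipschitz to $\R^4$ away from $p$, and a map $f$ of
$M$ onto the unit sphere $S^4$, at most five-to-one, such that
\be\label{eq-close}
d_{S^4}(f(x),f(x'))\le d(x,x')\le d_{S^4}(f(x),f(x'))+\eta\qquad\forall x,x'\in M.
\ee
\end{thm}

\begin{proof}
The manifold $X=M\setminus\{p\}$ is connected, orientable and has one end. By
Theorem~\ref{thm-Quinn} it has a smooth structure. Take $f$ as in
Theorem~\ref{thm-open}. For $\epsilon\in(0,1]$ the one point compactification
$X_\epsilon$ is $M$, and we put $d=2\epsilon\,d_\epsilon$. By
Lemma~\ref{lem-compact} and Theorem~\ref{thm-PI}, this is a $K$-controlled
geodesic metric with the right topology. By (\ref{eq-compare}) it is locally
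bi-Lipschitz to $d_f$ on $X$. The same rescaling turns $Y$ into the unit sphere.
Since $\rho\le1$, (\ref{eq-rough-2}) gives (\ref{eq-close}) as soon as
$2\epsilon e^\lambda\le\eta$.
\end{proof}

Theorem~\ref{thm-main} follows from Theorem~\ref{thm-oriented},
Remark~\ref{rmrk-Loewner} and, in the nonorientable case,
Theorem~\ref{thm-nonorientable} below.

\begin{cor}
Every closed connected topological manifold, of any dimension $n\ge2$, has an
Ahlfors $n$-regular geodesic metric with a $(1,1)$-Poincar\'e inequality.
\end{cor}

\begin{proof}
For $n=4$ this is Theorem~\ref{thm-main}. For $n\neq4$ the manifold has a
Lipschitz structure \cite{Sullivan}, and hence a length metric which is locally
bi-Lipschitz to $\R^n$. Apply Remark~\ref{rmrk-chart}, compactness and
Lemma~\ref{lem-chain}.
\end{proof}

\begin{rmrk}
Closed manifolds of a given dimension with a common contractibility function are
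homotopy equivalent once they are close enough in the Gromov--Hausdorff sense
\cite{Petersen}. Theorem~\ref{thm-oriented} shows that uniform regularity and a
uniform Poincar\'e inequality give no such stability. With one fixed constant,
every closed connected orientable topological $4$-manifold occurs in every
neighborhood of the round sphere.
\end{rmrk}

\section{Appendix: Nonorientable Manifolds}

Only a neighborhood of the point $p$ needs the tight cover, and such a
neighborhood is orientable. Here we glue its metric to a Riemannian metric on the
rest of the manifold. The resulting constant may depend on $M$.

\begin{thm}\label{thm-nonorientable}
Let $M$ be any closed connected topological $4$-manifold and let $p\in M$. There
is a geodesic metric inducing the topology of $M$, locally bi-Lipschitz to $\R^4$
away from $p$, which is $K_M$-controlled for some $K_M$.
\end{thm}

\begin{proof}
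Smooth $M\setminus\{p\}$ by Theorem~\ref{thm-Quinn}. Give it a Riemannian metric
$g$ and a smooth proper function $\phi\ge0$. Take a regular value $t$ so large that
$\{\phi\ge t\}$ lies in a topological chart about $p$, and let $E$ be the unique
noncompact component of $\{\phi\ge t\}$. Then $E$ is an orientable smooth manifold
with compact boundary, and $E\cup\{p\}$ is a neighborhood of $p$.

Every closed oriented $3$-manifold bounds a compact oriented smooth $4$-manifold.
So we may cap off each component of $\partial E$ to get an open connected
oriented smooth manifold $X\supset E$ with one end. Apply Theorem~\ref{thm-open}
to $X$, and then Theorem~\ref{thm-PI} with $\epsilon=1$. We get a $K$-controlled
geodesic metric $d_1$ on the one point compactification $X_1$. This space contains
$E\cup\{p\}$ as a neighborhood of $\infty$. On the interior of $E$, the metric
$d_1$ is locally bi-Lipschitz to the distance of $g$.

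Choose a continuous function $\chi:M\to[0,1]$ which equals $1$ near $p$ and is
supported in the interior of $E\cup\{p\}$. Measure paths in $M$ by
\be
\int\chi\,ds_{d_1}+\int(1-\chi)\,ds_g,
\ee
and let $d$ be the resulting length metric. It agrees with $d_1$ on a small ball
about $p$, and it is locally bi-Lipschitz to the distance of $g$ on
$M\setminus\{p\}$. So it induces the topology of $M$ and is geodesic.

Small balls centered near $p$ are $K$-controlled, because Lipschitz functions
defined near $p$ extend to $X_1$. By Remark~\ref{rmrk-chart} and compactness, the
small balls centered elsewhere are uniformly controlled too. Now apply
Lemma~\ref{lem-chain} with $R=\diam M$.
\end{proof}

\end{document}
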